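# The optimal threshold for existence and multiplicity of solutions to $N$-Laplacian equations with critical exponential growth in $\mathbb R^N$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $-\Delta_Nu+V(x)|u|^{N-2}u=|x|^{-\beta}f(x,u)+\varepsilon h$ in $\mathbb R^N$, where $N\ge2$, $0\le\beta<N$ and $f$ grows like $\exp(\alpha_0s^{N/(N-1)})$. The existence and multiplicity theorems of Lam and Lu and of Yang require $\liminf sf(x,s)\exp(-\alpha_0s^{N/(N-1)})$ to exceed a certain constant. We show that it suffices to exceed, at a single point,
$$\kappa=\frac{(N-\beta)^N}{\alpha_0^{N-1}\rho^{N-\beta}}\exp\Big(-1-\sum_{k=1}^{N-1}\frac1k\Big),$$
where $\rho$ is the harmonic radius of the operator at that point. No Ambrosetti–Rabinowitz or monotonicity condition is needed. The constant is optimal for every $N$, $\beta$ and $V$: each positive value up to and including $\kappa$ is the limit for some $f$ for which the equation with $\varepsilon=0$ has no nontrivial solution of any energy. For a class of radial potentials, such an $f$ can be taken independent of $x$. When $h\ge0$, multiplicity holds without any threshold.

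## 1. Introduction

This paper concerns weak solutions of
$$-\Delta_Nu+V(x)|u|^{N-2}u=\frac{f(x,u)}{|x|^\beta}+\varepsilon h\quad\text{in }\mathbb R^N\tag{1.1}$$
and of the unperturbed equation
$$-\Delta_Nu+V(x)|u|^{N-2}u=\frac{f(x,u)}{|x|^\beta}\quad\text{in }\mathbb R^N,\tag{1.2}$$
where $N\ge2$ and $0\le\beta<N$. Throughout, $\omega$ is the area of the unit sphere, and
$$N'=\frac N{N-1},\quad q=\frac1{N-1},\quad a=N-\beta,\quad H=\sum_{k=1}^{N-1}\frac1k,\quad d\mu=\frac{dx}{|x|^\beta},\quad \Phi(t)=\sum_{k\ge N-1}\frac{t^k}{k!}.$$
The critical growth $\exp(\alpha_0s^{N'})$ of $f$ comes from the singular Trudinger–Moser inequality of Adimurthi and Yang [AY].

**Lemma 1.1.** *The integral $\int\Phi(\alpha|u|^{N'})\,d\mu$ is finite for all $\alpha>0$ and $u\in W^{1,N}(\mathbb R^N)$. For each $\tau>0$ it is uniformly bounded on the set where $\alpha(\|\nabla u\|_N^N+\tau\|u\|_N^N)^q\le a\omega^q$.*

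At this growth the Palais–Smale condition holds only below a certain energy. Following de Figueiredo, Miyagaki and Ruf [FMR], one keeps the minimax level below that energy by assuming that
$$\liminf_{s\to\infty}sf(x,s)e^{-\alpha_0s^{N'}}\tag{1.3}$$
is large enough. Under such an assumption, do Ó, Medeiros and Severo [OMS] found two solutions of (1.1) for $\beta=0$. Lam and Lu [LL, Theorems 2.2 and 2.3] and Yang [Y] treated (1.1) and (1.2) for $0\le\beta<N$. Their constants come from Moser's functions, and Yang asked for a smaller one. Zhang and Chen [ZC] later showed that $V$ need not be coercive in (1.2) when $\beta>0$.

More is known in the plane when $\beta=0$. On the disc, de Figueiredo, do Ó and Ruf [FOR] lowered the constant by using test functions of Carleson–Chang type, and de Figueiredo and Ruf [FR] showed that positive radial solutions may fail to exist when (1.3) is small. The closest result to ours is due to Ibrahim, Masmoudi, Nakanishi and Sani [IMNS]. For $N=2$, $\beta=0$, constant $V$ and $f=f(s)$, they found the exact threshold for mountain-pass solutions. They note that their nonexistence result does not exclude solutions of higher energy.

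Here we find the threshold for all $N$ and $\beta$ and for variable potentials. Above it, the existence and multiplicity theorems of [LL] hold under fewer structural assumptions. At or below it, (1.2) may have no nontrivial solution at all.

Both directions rest on a sharp local form of an inequality of Carleson and Chang [CC]. For nonexistence we cut the nonlinearity off below a high level, as in [IMNS]. We must then treat solutions with no symmetry and no energy bound. The main new tool is a Pohozaev estimate whose error is linear in the right-hand side of the equation (Proposition 6.1). Pohozaev identities for normalized measures are also used in [HWZ], to prove energy bounds in planar domains.

Section 2 states the results, and Section 3 contains the sharp inequality and the minimax estimate. Existence and multiplicity are proved in Sections 4 and 5. Section 6 proves optimality for every potential, and Section 7 treats nonlinearities independent of $x$.

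## 2. Assumptions and Main Results

Our conditions on the potential are:

**(V1)** $V$ is continuous and $V\ge V_0>0$.

**(V2)** If $\beta=0$, then $|\{V\le M\}|<\infty$ for every $M$.

Condition (V2) holds if $1/V\in L^1$, and it is void for $\beta>0$. Let $E$ be the space of $u\in W^{1,N}(\mathbb R^N)$ with
$$\|u\|^N=\int(|\nabla u|^N+V|u|^N)\,dx<\infty,$$
and let $\lambda_1=\inf_{u\ne0}\|u\|^N/\int|u|^Nd\mu>0$.

The function $f:\mathbb R^N\times\mathbb R\to[0,\infty)$ is continuous and vanishes for $s\le0$. With $F(x,s)=\int_0^sf(x,t)\,dt$, we assume, for all $x$ and $s\ge0$:

**(F1)** For every $\alpha>\alpha_0$, $f(x,s)\le C_\alpha s^{N-1}e^{\alpha s^{N'}}$. Here $\alpha_0>0$ is fixed.

**(F2)** For every $\eta>0$, $F(x,s)\le\eta sf(x,s)+C_\eta s^N$.

**(F3)** $\limsup_{s\to0^+}NF(x,s)/s^N<\lambda_1$ uniformly in $x$.

For $h\in E^*$, a solution of (1.1) means a critical point of the $C^1$ functional
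$$J_\varepsilon(u)=\frac1N\|u\|^N-\int F(x,u)\,d\mu-\varepsilon\langle h,u\rangle,\qquad u\in E.$$

Let $x_0$ be any point if $\beta=0$, and let $x_0=0$ if $\beta>0$. Define
$$\operatorname{cap}(r)=\inf\{\|v\|^N:v\ge1\text{ on }B_r(x_0)\},\qquad t_r=\Big(\frac{\omega}{\operatorname{cap}(r)}\Big)^q,\qquad\rho(x_0)=\lim_{r\to0}re^{t_r}.$$
This harmonic radius exists in $(0,\infty)$ by Proposition 3.1. Put
$$\kappa(x_0)=\frac{(N-\beta)^N}{\alpha_0^{N-1}\,e^{1+H}\,\rho(x_0)^{N-\beta}}.$$
Our last assumption is:

**(F4)** For some such $x_0$, $\displaystyle\liminf_{x\to x_0,\ s\to\infty}sf(x,s)e^{-\alpha_0s^{N'}}>\kappa(x_0)$.

**Theorem 2.1.** *Under (V1), (V2) and (F1)–(F4), problem (1.2) has a positive solution.*

**Theorem 2.2.** *Under the same assumptions, let $h\in E^*\setminus\{0\}$. For all small $\varepsilon>0$, problem (1.1) has at least two nontrivial solutions, one of which has negative energy.*

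**Theorem 2.3.** *If $h\ge0$, Theorem 2.2 remains true with (F4) replaced by the weaker condition*

**(F4′)** *for every $\eta>0$, $F(x,s)\ge\exp(\alpha_0s^{N'}-\eta s^{1/(N-1)})$ for all $x$ near $x_0$ and all large $s$.*

Thus for $h\geq0$ any positive limit in (F4) suffices, and so does the growth $s^{-k}e^{\alpha_0s^{N'}}$ for any $k$. In Theorems 2.1 and 2.2, however, the constant cannot be lowered.

**Theorem 2.4.** *Let $V$ satisfy (V1), and let $0<b\le\kappa(x_0)$. There is an $f$ satisfying (F1)–(F3), with*
$$\lim_{x\to x_0,\ s\to\infty}sf(x,s)e^{-\alpha_0s^{N'}}=b,$$
*for which $u=0$ is the only solution of (1.2). If $b<\kappa(x_0)$, there is also an $h\ne0$ for which (1.1) has exactly one solution for every $\varepsilon>0$.*

In [LL, Y] the limit (1.3) is imposed at every $x$. Besides (F3), the nonlinearity there satisfies
$$0<f\le Cs^{N-1}+C\Phi(\alpha_0s^{N'}),\qquad N_1F\le sf\ \text{ for some }N_1>N,\qquad F\le Cf\ \text{ for large }s.\tag{2.1}$$
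The middle inequality is the Ambrosetti–Rabinowitz condition. The next theorem gives optimality within this smaller class.

**Theorem 2.5.** *Let $V=V(|x|)$ be nondecreasing and satisfy (V1). If $\beta=0$, assume also that $V\in C^1(0,\infty)$ and $V'>0$. For every $0<b\le\kappa(0)$ there is an $f=f(s)$ satisfying (2.1) and (F3), with $sf(s)e^{-\alpha_0s^{N'}}\to b$, for which $u=0$ is the only solution of (1.2).*

**Remark 2.1.** Conditions (F1) and (F2) follow from (2.1), and also from the alternative hypotheses of [LL, Section 7]. To compare the constants, we shall see that for every $R>0$
$$\rho(0)\ge Re^{-I(R)},\qquad I(R)=\frac1{(N-1)\omega}\int_{B_R}V\log^N\frac R{|x|}\,dx.\tag{2.2}$$
Evaluating the limits in condition (f5) of [LL] gives the constant $\frac1Na^N\alpha_0^{1-N}(Re^{-I(R)})^{-a}$. So $\kappa(0)$ is at most $Ne^{-1-H}<1/e$ times that constant. Likewise, $\kappa(0)$ is at most $e^{-1-H}$ times the constant $\mathcal M$ of [Y].

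For $N=2$, $\beta=0$ and $V\equiv\lambda$, one has $\rho=2e^{-\gamma_E}/\sqrt\lambda$, where $\gamma_E$ is Euler's constant. Then $\kappa=\lambda e^{2\gamma_E-2}/\alpha_0$, which is the threshold of [IMNS]. This case falls under Theorem 2.4, but not under (V2).

**Remark 2.2.** We do not decide whether multiplicity with $h\neq0$ can fail at $b=\kappa(x_0)$ exactly. Within the class (2.1), we claim optimality only for the potentials of Theorem 2.5.

## 3. Preliminary Results

After a translation, $x_0=0$. Replacing $u$ by $tu$ and $f$ by $t^{N-1}f(x,s/t)$ multiplies $\alpha_0$ by $t^{-N'}$ and both sides of (F4) by $t^N$. So **we assume from now on that $\alpha_0=a$**. Then $\kappa=a\rho^{-a}e^{-1-H}$. We write
$$\Lambda=N'a,\qquad G_0(s)=\Lambda^{-1}s^{-N'}e^{as^{N'}},\qquad \mathcal Au=-\Delta_Nu+V|u|^{N-2}u,\qquad u\wedge t=\min(u,t).$$
Note that $\Lambda-\Lambda/N=a$ and $G_0'(s)=(1-a^{-1}s^{-N'})s^{-1}e^{as^{N'}}$.

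The operator $\mathcal A:E\to E^*$ is a bijection, and
$$(|\xi|^{N-2}\xi-|\xi'|^{N-2}\xi')\cdot(\xi-\xi')\ge c(|\xi|+|\xi'|)^{N-2}|\xi-\xi'|^2\ge c|\xi-\xi'|^N.\tag{3.1}$$
We use the following known facts about $v\in W^{1,N}_{\rm loc}$.

**(R1)** [Se, Tr] If $\Delta_Nv\in L^m_{\rm loc}$ with $m>1$, then $v$ is continuous. If $v\ge0$ and $-\Delta_Nv\le g$ in $B_1$, then $\sup_{B_{1/2}}v\le C\|v\|_{L^N(B_1)}+C\|g\|_{L^m(B_1)}^q$. If $v\ge0$, $v\not\equiv0$ and $\mathcal Av\ge0$, then $v$ is locally bounded away from zero.

**(R2)** [Di, To] Bounds on $v$ and $\Delta_Nv$ in $L^\infty$ give interior $C^{1,\alpha}$ bounds on $v$, for some $\alpha>0$.

**(R3)** [KM] If $-\Delta_Nv=g\in L^1(\Omega)$, then for a.e. $x$ with $B_1(x)\subset\Omega$,
$$|\nabla v(x)|^{N-1}\le C\int_{B_1(x)}\frac{|g(y)|\,dy}{|x-y|^{N-1}}+C\|\nabla v\|_{L^1(B_1(x))}^{N-1}.$$

Carleson and Chang [CC, Lemma 1] proved that, for $\varphi(0)=0$,
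$$\int_0^\infty e^{\varphi(t)-t}dt\le\exp\Big(H+\frac{(N')^{1-N}}{N}\int_0^\infty|\varphi'|^Ndt\Big).$$
Schwarz symmetrization and the substitution $t=a\log(R/|x|)$ turn this into the following inequality (see also [BCFM]):
$$\int_{B_R}e^{\Lambda v}d\mu\le\frac\omega aR^ae^H\exp\Big(\frac\Lambda{N\omega}\|\nabla v\|_N^N\Big),\qquad v\in W_0^{1,N}(B_R).\tag{3.2}$$

The first lemma is known; for $\beta>0$ see [ZC].

**Lemma 3.1.** *For $N\le m<\infty$, the space $E$ embeds in $L^m(dx)$ and in $L^m(\mu)$. Under (V2) the second embedding is compact.*

*Proof.* On balls, use the Rellich theorem and Hölder's inequality. If $\beta>0$, then $\int_{|x|>R}|u|^Nd\mu\le CR^{-\beta}\|u\|^N$. If $\beta=0$, this integral is at most $(M^{-1}+C|\{V\le M\}\setminus B_R|^{1/2})\|u\|^N$. Larger exponents follow from the Sobolev inequality and interpolation. ∎

**Lemma 3.2.** *Let $0\le v\in E$ satisfy $\|v\wedge k\|^N\le Mk$ for all $k\ge1$. Then $\|v\|_{L^m(dx)}+\|v\|_{L^m(\mu)}\le C(M,m)$ for $N\le m<\infty$, and $\|\nabla v\|_{L^{3/2}(B_2)}\le C(M)$.*

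*Proof.* By Lemma 3.1, both measures of $\{v\ge k\}$ are at most $C_mk^{-m/N'}$ for every $m\ge N$. Together with the bound on $v\wedge1$, this gives the first claim. For the second, apply Hölder's inequality on $\{v<1\}\cap B_2$ and on the sets $\{2^{j-1}\le v<2^j\}$, and sum. ∎

For $0<r\le1/4$, let $\mathcal M_r$ be the set of functions $\nu\ge0$ that vanish outside $B_r$, with $|x|^\beta\nu$ bounded and $\int\nu\,dx=\omega$. Given $w\in E$ vanishing on $B_2$, define the *potential* $U=U_\nu\in E$ by
$$\mathcal A(w+U)-\mathcal Aw=\nu.$$
A nonzero $w$ is needed only for the last assertion of Theorem 2.4. **All constants in estimates for potentials are independent of $w$, $\nu$ and $r$.**

Testing with $U\wedge0$ and $U\wedge k$ and using (3.1) gives $U\ge0$ and $\|U\wedge k\|^N\le Ck$. So Lemma 3.2 applies to $U$. In $B_2$ we have $-\Delta_NU=\nu-VU^{N-1}$, so $U\in C^1(B_2\setminus\{0\})$. By (R3),
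$$|\nabla U(x)|^{N-1}\le C+C\int|x-y|^{1-N}\nu(y)\,dy\qquad(0<|x|\le1).$$
Hence $|x||\nabla U(x)|\to0$ as $x\to0$, and
$$|x||\nabla U(x)|\le C,\qquad U(x)\le C\log(2/|x|)\qquad(2r\le|x|\le1).\tag{3.3}$$
The next lemma is a quantitative form of the description of isolated singularities in [KV].

**Lemma 3.3.** *There is $\theta\in(0,1]$ such that, for $\nu\in\mathcal M_r$ and $2r\le|x|\le1$,*
$$\Big||x|\nabla U_\nu(x)+\frac x{|x|}\Big|\le C\Big(|x|+\frac r{|x|}\Big)^\theta.$$

*Proof.* Let $R=|x|$ and $\sigma=R+r/R$. By (3.3) we may assume $\sigma<1/100$. Put $t_*=\frac12\log(1/\sigma)$. For $0\le t\le t_*$, the annulus $\Omega_t=\{Re^{-t}<|y|<Re^t\}$ lies in $\{2r<|y|<\sigma^{1/2}\}$. Set
$$D=U+\log|y|,\qquad X=|\nabla U|^{N-2}\nabla U+\frac y{|y|^N},\qquad\mathcal E(t)=\int_{\Omega_t}|y|^{2-N}|\nabla D|^2.$$
By (3.1) and (3.3), on $\Omega_{t_*}$ we have
$$X\cdot\nabla D\ge c|y|^{2-N}|\nabla D|^2,\qquad |X|\le C|y|^{2-N}|\nabla D|,\qquad |D|\le C\log(1/|y|).$$
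Moreover $\operatorname{div}X=VU^{N-1}$ there, and the flux of $X$ through $\partial B_s$ is $\int_{B_s}VU^{N-1}=O(s)$.

Integrate $X\cdot\nabla D$ by parts over $\Omega_t$. On each boundary sphere, split $D$ into its mean and a remainder. By the Poincaré inequality on spheres, the remainders contribute at most $C\mathcal E'(t)$. The means and the volume term contribute at most $C\sigma^{1/4}$. Thus $\mathcal E\le C\mathcal E'+C\sigma^{1/4}$. Since $\mathcal E(t_*)\le Ct_*$, integration gives
$$\mathcal E(1)\le Ct_*e^{-t_*/C}+C\sigma^{1/4}\le C\sigma^c.$$
So on $\{1/2<|y|<2\}$ the field $R\nabla D(Ry)$ has $L^2$ norm at most $C\sigma^{c/2}$. Its Hölder norm is bounded, by (3.3) and (R2) applied to $U(Ry)-U(x)$. Interpolation finishes the proof. ∎

We now compute the concentration level of (3.2) for the norm of $E$. On bounded domains with $V=0$ and $\beta=0$, this level was found in [CLW]; see [CNR] for the singular Moser functional. Put
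$$Q_\delta(v)=\log\int_{B_\delta}e^{\Lambda v}d\mu-\frac\Lambda{N\omega}\|v\|^N,\qquad\Theta_\delta=\sup_{v\in E}e^{Q_\delta(v)}.$$

**Proposition 3.1.** *The limit $\rho$ exists in $(0,\infty)$ and satisfies (2.2). As $\delta\downarrow0$,*
$$\Theta_\delta\downarrow\Theta:=\frac\omega a\rho^ae^H=\frac\omega{e\kappa}.$$
*For each $\delta$ there are $v_n\ge0$ with $\|v_n\|\to\infty$ and $\liminf Q_\delta(v_n)\ge\log\Theta$.*

*Proof. Upper bound.* Let $r$ be small and $\delta=r^2$. By truncation it suffices to bound $Q_\delta(v)$ for bounded $v$. Let $\nu\in\mathcal M_\delta$ be proportional to $e^{\Lambda v}|x|^{-\beta}$ on $B_\delta$, and let $U=U_\nu$ with $w=0$. By Jensen's inequality, and because $U$ minimizes $\frac1N\|u\|^N-\int\nu u$,
$$\log\frac{\int_{B_\delta}e^{\Lambda U}d\mu}{\int_{B_\delta}e^{\Lambda v}d\mu}\ge\frac\Lambda\omega\int\nu(U-v)\ge\frac\Lambda{N\omega}(\|U\|^N-\|v\|^N).$$
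So $Q_\delta(v)\le Q_\delta(U)$.

By Lemma 3.3 and (3.3), there are $R=(1+O(r^\theta))r>r$ and $0\le t\le C|\log r|$ such that $U\ge t$ on $\partial B_r$ and $U\le t$ on $\partial B_R$. Let $\varphi=t$ in $B_r$ and $\varphi=U\wedge t$ elsewhere. Then
$$\|U\|^N-\int_{B_R}|\nabla(U-t)^+|^N+Cr^Nt^N\ge\|\varphi\|^N\ge\omega t^Nt_r^{1-N}\ge\omega\big(Nt-(N-1)t_r\big).$$
Apply (3.2) to $(U-t)^+$ on $B_R$. The terms linear in $t$ cancel, leaving
$$\Theta_{r^2}\le(1+o(1))\frac\omega ae^H(re^{t_r})^a\qquad(r\to0).\tag{3.4}$$
In particular $\Theta_\delta$ is finite for small $\delta$.

*Lower bound.* Let $\varphi_r\geq0$ attain $\operatorname{cap}(r)$. Then $\varphi_r=1$ on $B_r$ and $\|t_r\varphi_r\|^N=\omega t_r$. Testing $\Theta_\delta$ with $t_r\varphi_r$ shows that $re^{t_r}$ is bounded as $r\to0$.

Let $W(s)=-\frac1{aq}\log(1+s^{aq})$. The substitution $t=|y|^{aq}$ gives
$$\int_{\mathbb R^N}e^{\Lambda W(|y|)}d\mu=\frac\omega a,\qquad\int_{B_L}|W'(|y|)|^Ndy=\omega\Big(\log L-\frac H{aq}\Big)+o(1)\quad(L\to\infty).$$
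Take $v=t_r\varphi_r+(W(L|x|/r)-W(L))^+$. Let $r\to0$, so that $\int_{B_r}Vv^N\to0$, and then let $L\to\infty$. Since $\Lambda/N=aq$, we get
$$Q_\delta(v)\ge\log\Big(\frac\omega ae^H(re^{t_r})^a\Big)-o(1).$$
With (3.4), this shows that $\frac\omega ae^H(re^{t_r})^a$ converges to $\lim_{\delta\to0}\Theta_\delta$.

Finally, let $l=\log(R/r)$. The function $l\wedge\log^+(R/|x|)$ shows that $\operatorname{cap}(r)\le\omega l^{-N}(l+(N-1)I(R))$. Hence $t_r\ge l-I(R)$, which gives (2.2) and $\rho>0$. The functions $v$ above provide the sequence $v_n$. ∎

**Lemma 3.4.** *Under (F1) and (F4) there is $v_*\in E$ with $J_0(v_*)<0$ and $\max_{0\le t\le1}J_0(tv_*)<\omega/N$.*

*Proof.* By (F4) there are $b>\kappa$ and $\delta,s_0>0$ such that $F(x,s)\ge bG_0(s)$ for $|x|<\delta$ and $s\ge s_0$. For $s,t>0$, convexity gives
$$-N'\log s\ge N\log t+N'-N'st^{N-1},\qquad as^{N'}\ge\Lambda s\Big(\frac1t+\frac{t^{N-1}}a\Big)-\frac\Lambda N\Big(\frac1t+\frac{t^{N-1}}a\Big)^N.$$
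Adding these, we obtain for small $t$ and all $s>0$
$$G_0(s)\ge(1-Ct^N)\frac{t^N}\Lambda\exp\Big(\frac{\Lambda s}t-\frac\Lambda{Nt^N}\Big).$$
Take $v_n$ from Proposition 3.1, and put $X=\frac\Lambda N(\|v_n\|^N/\omega-t^{-N})$. Then
$$\frac1N\|tv_n\|^N=\frac\omega N+\frac{\omega t^N}\Lambda X.$$
If $X<0$, this already gives $J_0(tv_n)<\omega/N$. In general,
$$\int F(x,tv_n)\,d\mu\ge b(1-Ct^N)\frac{t^N}\Lambda\Big[(\Theta-o_n(1))e^X-\mu(B_\delta)e^{\Lambda s_0/t-\Lambda/(Nt^N)}\Big].$$
The last term in the bracket tends to $0$ with $t$, and $b\Theta>\omega/e$. So there are $\eta,t_0>0$ such that, for $n$ large, $0<t\le t_0$ and $X\ge0$,
$$J_0(tv_n)\le\frac\omega N+\frac{\omega t^N}\Lambda\big(X-(1+\eta)e^{X-1}\big)<\frac\omega N.$$
The same bound gives $J_0(t_0v_n)\to-\infty$. Take $v_*=t_0v_n$ with $n$ large. ∎

## 4. The existence result for the problem (1.2)

In this section and the next we assume (V1), (V2), (F1)–(F3) and (F4′). Recall that (F4) implies (F4′).

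**Lemma 4.1.** *Let $\varepsilon\ge0$, $J_\varepsilon(u_k)\to c$ and $J_\varepsilon'(u_k)\to0$. Then a subsequence converges weakly to a solution $u$ of (1.1), and either $J_\varepsilon(u)=c$ or $J_\varepsilon(u)\le c-\omega/N$.*

*Proof. Step 1: boundedness.* Suppose $\|u_k\|\to\infty$ and $v_k=u_k/\|u_k\|\rightharpoonup v$. Applying (F2) with $\eta=1/(2N)$ to $J_\varepsilon(u_k)-\frac1{2N}J_\varepsilon'(u_k)u_k$ gives
$$\|u_k\|^N\le C\Big(1+\|u_k\|+\int|u_k|^Nd\mu\Big).$$
So $v\ne0$ by Lemma 3.1. Testing with $u_k^-$ shows that $\|u_k^-\|$ is bounded. Hence $v_k^-\to0$ in $E$ and $v\ge0$.

Since $f\ge0$, we have $\langle\mathcal Av_k,\varphi\rangle\ge-o(1)\|\varphi\|$ for $\varphi\ge0$. Take $\varphi=\zeta^N(v_k^++\sigma)^{1-N}$, with $\sigma>0$ and a cut-off $\zeta$ equal to $1$ on $B_R$. Young's inequality and lower semicontinuity give
$$\int_{B_R}|\nabla\log(1+v/\sigma)|^N\le C_R,$$
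with $C_R$ independent of $\sigma$. If $v$ vanished on a ball, the Poincaré inequality and $\sigma\to0$ would force $v=0$.

So $v>0$ on a set of positive measure on which, by (F4′), $F(x,s)/s^N\to\infty$. Fatou's lemma gives $\|u_k\|^{-N}\int F(x,u_k)\,d\mu\to\infty$. But this quotient tends to $1/N$, a contradiction.

*Step 2: the weak limit.* We may now assume that $u_k\to u$ weakly in $E$, a.e., and in $L^m(\mu)$ for $m\ge N$. Also $\int u_kf(x,u_k)\,d\mu\le C$. By (F2), $(F(x,u_k)-\eta u_kf(x,u_k))^+\le C_\eta|u_k|^N$. Generalized dominated convergence then gives $\limsup\int F(x,u_k)\,d\mu\le\int F(x,u)\,d\mu+C\eta$. With Fatou's lemma,
$$\int F(x,u_k)\,d\mu\to\int F(x,u)\,d\mu.$$
As in [BM], let $\varphi_k$ be $u_k-u$ truncated at $\pm1$. Then $\varphi_k\rightharpoonup0$, and for every $M>0$,
$$\int f(x,u_k)|\varphi_k|\,d\mu\le C_M\int|u_k|^{N-1}|u_k-u|\,d\mu+\frac CM.$$
So $\langle\mathcal Au_k-\mathcal Au,\varphi_k\rangle\to0$, and (3.1) gives $\nabla u_k\to\nabla u$ a.e. along a subsequence. The bound on $\int u_kf(x,u_k)\,d\mu$ makes $f(x,u_k)$ locally uniformly integrable. We can therefore pass to the limit against functions in $C_c^\infty$, which are dense in $E$. Thus $u$ solves (1.1).

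*Step 3: the energy.* By the Brezis–Lieb lemma, $\|u_k-u\|^N\to N(c-J_\varepsilon(u))$. Suppose this limit is less than $\omega$. We have $|u_k|^{N'}\le(1+\eta)|u_k-u|^{N'}+C_\eta|u|^{N'}$, the function $\Phi$ is convex, and $\Phi(t)^m\le C\Phi(mt)$ for $m\geq 1$. So by Lemma 1.1, $\Phi(\alpha|u_k|^{N'})$ is bounded in $L^m(\mu)$ for some $\alpha>a$ and $1<m\le N'$.

Since $f\le Cs^{N-1}+C\Phi(\alpha s^{N'})$, Hölder's inequality gives $\int f(x,u_k)(u_k-u)\,d\mu\to0$. By (3.1), $u_k\to u$ in $E$, and so $J_\varepsilon(u)=c$. ∎

By (F1) and (F3), $F\le\frac{\lambda_1-\eta}Ns^N+Cs^{N+1}\Phi(2as^{N'})$ for some $\eta>0$. By Lemmas 1.1 and 3.1, there is $r_*>0$ such that $J_0(u)\ge c\|u\|^N$ on $\mathcal B=\{\|u\|\le r_*\}$. From now on $\varepsilon\ge0$ is so small that $\inf_{\partial\mathcal B}J_\varepsilon>0$.

Put $c_\varepsilon=\inf_{\mathcal B}J_\varepsilon$. Then $-\varepsilon r_*\|h\|_{E^*}\le c_\varepsilon\le0$, and $c_\varepsilon<0$ if $\varepsilon h\ne0$.

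**Proposition 4.1.** *The value $c_\varepsilon$ is attained at a solution $u_\varepsilon\in\mathcal B$. Suppose a path joins a point of $\mathcal B$ to a point outside $\mathcal B$, with $J_\varepsilon\le0$ at both ends and $J_\varepsilon<c_\varepsilon+\omega/N$ throughout. Then (1.1) has a solution different from $0$ and from $u_\varepsilon$.*

*Proof.* If $\varepsilon h=0$, take $u_\varepsilon=0$. Otherwise Ekeland's principle gives a Palais–Smale sequence in $\mathcal B$ at level $c_\varepsilon$. Its weak limit lies in $\mathcal B$, so the first alternative of Lemma 4.1 holds.

Given the path, the mountain-pass theorem gives a Palais–Smale sequence at a level $c\in(0,c_\varepsilon+\omega/N)$. Lemma 4.1 yields a solution $u$ with $J_\varepsilon(u)=c>0$ or $J_\varepsilon(u)<c_\varepsilon$. In both cases $u\notin\{0,u_\varepsilon\}$. ∎

### 4.1. Proof of Theorem 2.1

Apply Proposition 4.1 with $\varepsilon=0$ to the path $tv_*$ of Lemma 3.4. The resulting solution is nonnegative, as one sees by testing with its negative part. It is positive by (R1). ∎

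## 5. The multiplicity results for the problem (1.1)

### 5.1. Proof of Theorem 2.2

As $\varepsilon\to0$, we have $c_\varepsilon\to0$, and $J_\varepsilon\to J_0$ uniformly on the path $tv_*$. So Proposition 4.1 applies for small $\varepsilon>0$, and $J_\varepsilon(u_\varepsilon)=c_\varepsilon<0$. ∎

### 5.2. Proof of Theorem 2.3

We concentrate on top of the first solution, an idea used by Tarantello [Ta] for the critical Sobolev exponent. Fix a small $\varepsilon>0$. Since $h\ge0$, we have $u_\varepsilon\ge0$, and (R1) gives $u_\varepsilon\ge d>0$ on $B_1$. For a small fixed $t>0$, consider the path
$$L\mapsto z_L=\max(u_\varepsilon,M_L),\qquad M_L=t\big(L\wedge\log^+(1/|x|)\big),\qquad L\ge d/t.$$
It starts at $u_\varepsilon$, and $z_L=u_\varepsilon$ outside $B=B_{e^{-d/t}}$. By Lemma 1.1 and Hölder's inequality, $\int_BVM_L^N+\int_BF(x,u_\varepsilon)\,d\mu\le Ce^{-c/t}$. With $y=t^NL$, and using $h\ge0$, we get
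$$J_\varepsilon(z_L)-c_\varepsilon\le\frac\omega N(y-dt^{N-1})+Ce^{-c/t}-\int_{|x|<e^{-L}}F(x,tL)\,d\mu.\tag{5.1}$$

If $y\le1+\frac d2t^{N-1}$, the right side is less than $\omega/N$ for small $t$.

Otherwise $1-y^{-q}\ge c_1t^{N-1}$, with $c_1=qd/4$. By (F4′) with $\eta=ac_1/2$, the last integral is then at least
$$\frac\omega a\exp\Big(at^{-N}y^{N'}(1-y^{-q})-\frac{\eta y^q}t\Big)\ge\frac\omega ae^{\eta y/t}.$$
So for small $t$ the right side of (5.1) is negative for all such $y$. These $z_L$ lie outside $\mathcal B$, and Proposition 4.1 applies. ∎

## 6. Optimality of the constant for every potential

In this section only (V1) is assumed. By Lemma 3.3 there is $L\ge2$ such that, for $\nu\in\mathcal M_r$,
$$\big||x|\nabla U_\nu+x/|x|\big|\le\tfrac12\qquad(Lr\le|x|\le1/L).\tag{6.1}$$
Integrating along rays gives $U_\nu\ge1$ for $Lr\le|x|\le2R_0$, where $2R_0=e^{-2}/L$. Write $A_R=B_{2R}\setminus B_R$.

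We first show that, in this region, potentials depend on their data in a Lipschitz way. The test function is of the type used in [BG].

**Lemma 6.1.** *There is $m\in(1,2)$ with the following property. If $\nu\in\mathcal M_{1/4}$, $\nu'\in\mathcal M_r$, $D=U_\nu-U_{\nu'}$ and $Lr\le R\le R_0$, then*
$$\big\||D|+R|\nabla D|\big\|_{L^m(A_R)}\le CR^{N/m}|\log R|^3\,\|\nu-\nu'\|_1.$$

*Proof.* Let $\eta=\|\nu-\nu'\|_1>0$ and $\sigma=1/(2N)$. Test the difference of the two equations with $\operatorname{sgn}(D)\big(1-(1+|D|/\eta)^{-\sigma}\big)$. The right side is at most $\eta$. The integrands on the left are nonnegative, and we keep only $\Omega=\{R<|x|<2R_0\}$, where $|\nabla U_{\nu'}|\ge1/(2|x|)$ and $U_{\nu'}\ge1$. By (3.1), the function $z=(1+|D|/\eta)^{(1-\sigma)/2}$ satisfies
$$\int_\Omega\big(|x|^{2-N}|\nabla z|^2+z^2\big)\le C.$$
Apply the Poincaré inequality along a chain of $O(|\log R|)$ overlapping annuli from $A_{R_0}$ to $A_R$. This shows that the mean of $z$ on $A_R$ is at most $C|\log R|$. By the Sobolev inequality, for the normalized measure on $A_R$,
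$$\|z\|_{L^{2N'}}+\|R\nabla z\|_{L^2}\le C|\log R|.$$
Finally, $|D|+R|\nabla D|\le C\eta z^{\frac{1+\sigma}{1-\sigma}}(z+R|\nabla z|)$. Apply Hölder's inequality with $\frac1m=\frac12+\frac{1+\sigma}{1-\sigma}\cdot\frac1{2N'}<1$, and note that $2/(1-\sigma)<3$. ∎

**Proposition 6.1.** *Let $\vartheta=\theta/4$ and $\mathcal P(\nu)=-\int\nu\,x\cdot\nabla U_\nu\,dx$. There is $\delta_1>0$ such that*
$$\Big|\mathcal P(\nu)-\frac\omega{N'}\Big|\le C\int|x|^\vartheta\nu\,dx\qquad\text{for all }\nu\in\mathcal M_{\delta_1}.$$

*Proof. Step 1: an identity.* Away from $0$, the function $U=U_\nu$ is $C^1$ in $B_2$ and locally minimizes the convex functional $v\mapsto\int\frac1N|\nabla v|^N-(\nu-VU^{N-1})v$. Inner variations give
$$\operatorname{div}\Big(|\nabla U|^{N-2}(x\cdot\nabla U)\nabla U-\frac1N|\nabla U|^Nx\Big)=(VU^{N-1}-\nu)\,x\cdot\nabla U.$$
Integrate this identity, and also the equation for $U$, over a ball $B_R$ with $R\le 1$ that contains the support of $\nu$. There is no contribution from the origin, because $|x||\nabla U|\to0$ there. Adding the two results gives
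$$\mathcal P(\nu)-\frac\omega{N'}=\int_{S^{N-1}}\Pi\big(n,R\nabla U(Rn)\big)\,dn-\int_{B_R}VU^{N-1}(1+x\cdot\nabla U),\tag{6.2}$$
where
$$\Pi(n,\xi)=|\xi|^{N-2}\big((\xi\cdot n)^2+\xi\cdot n\big)+\frac{1-|\xi|^N}N.$$
Both $\Pi$ and $\nabla_\xi\Pi$ vanish at $\xi=-n$. So for $\xi,\xi'$ within distance $1/2$ of $-n$,
$$|\Pi(n,\xi)-\Pi(n,\xi')|\le C(|\xi+n|+|\xi'+n|)\,|\xi-\xi'|.\tag{6.3}$$

*Step 2: moving the mass to the origin.* Let $r_j=2^{-j}\delta_1$ and $R_j'=\sqrt{r_j}$, with $\delta_1$ so small that $Lr_j\le R_j'\le R_0$ for all $j\ge0$. Define $\nu_j\in\mathcal M_{r_j}$ by removing the part of $\nu$ outside $B_{r_j}$ and spreading its mass uniformly over $B_{r_j}$. Put $U_j=U_{\nu_j}$ and $\eta=\int|x|^\vartheta\nu$. Then
$$\nu_0=\nu,\qquad\|\nu_j-\nu\|_1\le2\eta r_j^{-\vartheta}.$$
By (6.2) with $R=R_j'$ and Lemmas 3.2 and 3.3, $\mathcal P(\nu_j)\to\omega/N'$.

Subtract the identities (6.2) for $\nu_j$ and $\nu_{j+1}$, and average over $R\in(R_j',2R_j')$. By (6.3) and Lemmas 3.3 and 6.1, the spherical terms differ by at most
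$$C\eta\, r_j^{\theta/2-\vartheta}|\log r_j|^3.$$

For the volume terms, split $B_{2R_j'}$ into dyadic annuli $A_R$ with $R\le R_j'$. For each such $R$, let $k\ge j$ be the least index with $Lr_k\le R$. Then $r_k^{-\vartheta}\le C(r_j^{-\vartheta}+R^{-\vartheta})$. For $i\in\{j,j+1\}$ and $D=U_i-U_k$, (6.1) gives on $A_R$
$$\big|U_i^{N-1}(1+x\cdot\nabla U_i)-U_k^{N-1}(1+x\cdot\nabla U_k)\big|\le C(1+U_i+U_k)^{N-1}(|D|+R|\nabla D|).$$
By Hölder's inequality, Lemmas 3.2 and 6.1, and $N/m>1$, the integral of this over $A_R$ is at most $C\eta R(r_j^{-\vartheta}+R^{-\vartheta})$. The sum over the annuli is at most $C\eta r_j^{1/2-\vartheta}$.

Thus $|\mathcal P(\nu_j)-\mathcal P(\nu_{j+1})|\le C\eta\,r_j^{\theta/4}|\log r_j|^3$. Summing over $j$ proves the proposition. ∎

Fix $\delta\le\delta_1$ so small that $\Theta_\delta<\infty$ and, with $\psi(x)=(|x|/\delta)^\vartheta$,
$$\mathcal P(\nu)\ge\frac1{N'}\int\Big(1-\frac\psi4\Big)\nu\qquad(\nu\in\mathcal M_\delta).\tag{6.4}$$
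Fix $T_0\ge1$ with $aT_0^{N'}>1$. On $[T_0,\infty)$ the function
$$\phi(s)=\frac{\Lambda G_0(s)}{G_0'(s)}=\Big(s^q-\frac1{as}\Big)^{-1}$$
is positive and decreases to $0$.

The following definition records what we need to know about a solution. Fix $\tau\ge0$ and $C_0>0$. Let $\chi:[0,\infty)\to[0,\kappa]$ be nondecreasing, let $u\in E$ be nonnegative on $B_\delta$, and let $\nu\ge0$ have integral $\omega p^{N-1}$ with $p>0$. Write $\langle\cdot\rangle_\nu$ for the mean with respect to $\nu\,dx$. We call $(\chi,u,\nu,p)$ *admissible* if:

**(a)** $\nu$ vanishes outside $B_\delta\cap\{u>T_0\}$, and $\nu\le\chi(u)G_0'(u)|x|^{-\beta}$ on this set.

**(b)** For each $t>0$ there is $v\in E$ with $v=u\wedge t$ on $B_\delta$ and $\|v\|^N\le\int(u\wedge t)\nu+(\tau+C_0p)p^N$.

**(c)** $\langle(1-\psi)\phi(u)\rangle_\nu\ge p\big(1-\frac14\langle\psi\rangle_\nu-C_0p^{N+1}\big)$.

**Proposition 6.2.** *Along any sequence of admissible quadruples with $p\to0$,*
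$$\liminf\chi(2p^{1-N})\ge\kappa_\tau:=\kappa e^{-\Lambda\tau/(N\omega)}.$$

*Proof.* Insert $v/p$ from (b) in the definition of $\Theta_{\delta'}$. For $\delta'\le\delta$ and $t>0$ this gives
$$\int_{B_{\delta'}}e^{\Lambda(u\wedge t)/p}d\mu\le\Theta_{\delta'}\exp\Big(\frac{\Lambda\langle u\wedge t\rangle_\nu}{Np}+\frac{\Lambda(\tau+C_0p)}{N\omega}\Big).\tag{6.5}$$
In particular $\mu(B_\delta\cap\{u\ge t\})\le Ce^{-at/p}$. Put
$$\gamma=p^{1-N},\qquad t_-=\gamma-p^{3/4},\qquad t_+=\gamma+p^{1/2}.$$

*Step 1: values below $t_-$.* The function $at^{N'}-at/p=at(t^q-\gamma^q)$ is convex. It is at most $-cp^{-1/4}$ at $T_0$ and at $t_-$, and hence between them. By (a), the bound $G_0'(s)\le e^{as^{N'}}$ and the layer-cake formula,
$$\int_{\{u<t_-\}}\nu\le C\gamma^{N'}e^{-cp^{-1/4}}.\tag{6.6}$$
This is smaller than any power of $p$.

*Step 2: the mean height.* Let $\tilde u=\max(u,t_-)\wedge t_+$ and $z=\Lambda(\tilde u-\gamma)/p$. Then $-\Lambda p^{-1/4}\le z\le\Lambda p^{-1/2}$. Since $\tilde u/\gamma=1+p^Nz/\Lambda$, Taylor's formula gives, uniformly,
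$$\frac{\phi(\tilde u)}p=1-\frac{p^N}a\Big(\frac zN-1\Big)+o(p^N)\ge\frac12,\tag{6.7}$$
$$G_0'(\tilde u)=(1+o(1))\,p^{N-1}\exp\Big(\frac{\Lambda\tilde u}p-\frac{\Lambda\gamma}{Np}\Big).\tag{6.8}$$
By (6.6) and the monotonicity of $\phi$, condition (c) holds with $\tilde u$ in place of $u$ and $o(p^N)$ in place of $C_0p^{N+1}$. Then (6.7) yields
$$\frac{p^N}a\Big(\frac{\langle z\rangle_\nu}N-1\Big)+\frac14\langle\psi\rangle_\nu\le o(p^N).$$
Hence $\langle z\rangle_\nu\le N+o(1)$. The lower bound on $z$ now has two consequences: $\langle\psi\rangle_\nu\to0$, and the set $\{u\ge t_+\}$ carries a fraction $O(p^{1/4})$ of the mass of $\nu$.

*Step 3: conclusion.* For fixed $\delta'\le\delta$, the set $S=B_{\delta'}\cap\{t_-\le u\le t_+\}$ therefore carries a fraction $1-o(1)$ of the mass. By (a), (6.8), and (6.5) with $t=t_+$,
$$(1-o(1))\,\omega p^{N-1}\le\chi(2\gamma)\int_SG_0'(u)\,d\mu\le(1+o(1))\,\chi(2\gamma)\,p^{N-1}\Theta_{\delta'}\exp\Big(\frac{\langle z\rangle_\nu}N+\frac{\Lambda\tau}{N\omega}\Big).$$
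Let $p\to0$ and then $\delta'\to0$, and recall that $e\Theta=\omega/\kappa$. ∎

**Corollary 6.1.** *Let $0<b\le\kappa_\tau$. There are $p_1>0$ and a nondecreasing, locally Lipschitz function $\chi_*\ge b/2$ with limit $b$ such that no admissible quadruple has $\chi=\chi_*$ and $p\le p_1$.*

*Proof.* Let $d(s)$ be the supremum of $(b-\chi(2p^{1-N}))^+$ over all admissible quadruples with $2p^{1-N}\ge s$, and let $d(s)=0$ if there are none. By Proposition 6.2, $d(s)\downarrow0$. Choose $\chi_*$ piecewise linear, tending to $b$ so slowly that $\chi_*(s)<b-d(s)$ for all large $s$. ∎

For $T\ge T_0$ define
$$g(s)=\min\{(s-T)^+,1\}\,\chi_*(s)\,G_0'(s),\qquad G(s)=\int_0^sg,\tag{6.9}$$
with $g=0$ for $s\le T$. Then $sg(s)e^{-as^{N'}}\to b$. The factor in front of $G_0'$ is nondecreasing, so
$$aG(s)\le\frac1{N'}\phi(s)g(s)\qquad(s\ge T).\tag{6.10}$$

### 6.1. Proof of Theorem 2.4

Choose $\tau\ge0$ with $\kappa_\tau=b$, and let $C_0=1$. Take $\chi_*$ and $p_1$ from Corollary 6.1, and choose $T$ with $2\phi(T)\le p_1$. Set
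$$f(x,s)=K(x)g(s),\qquad K=\big((1-\psi)^+\big)^{N/\vartheta}.$$
Then (F1)–(F3) hold, and $f$ has the required limit.

If $\tau=0$, let $w=0$. If $\tau>0$, let $w\in C_c^\infty$ be nonzero and vanish on $B_{2R+1}$, where $R\ge2$ is chosen below. Put $h=\mathcal Aw$. For every $\varepsilon\ge0$, the function $\varepsilon^qw$ solves (1.1). We show that there is no other solution.

Let $u\ne\varepsilon^qw$ be a solution. Then $\nu=Kg(u)|x|^{-\beta}$ is not zero, because $\mathcal A$ is injective. Write $\int\nu=\omega p^{N-1}$. By Lemma 1.1 and (R1), $u$ is bounded on $B_\delta$, so $p^{1-N}\nu\in\mathcal M_\delta$. Moreover $u=\varepsilon^qw+pU$, where $U$ is the potential of $p^{1-N}\nu$ formed with $\varepsilon^qw/p$ in place of $w$. We check that $(\chi_*,u,\nu,p)$ is admissible. Condition (a) is clear.

*Condition (b).* If $w=0$, take $v=u\wedge t$ and test the equation with it. Otherwise let $0\le\zeta\le1$ be a cut-off supported in $B_{2R}$, with $\zeta=1$ on $B_R$ and $|\nabla\zeta|\le2/R$. Testing with $\zeta^N(U\wedge t)$ gives
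$$\|\zeta(U\wedge t)\|^N\le p^{1-N}\int(U\wedge t)\nu+\frac CR\int_{A_R}(|\nabla U|^N+U^N)\qquad(t>0).$$
We have $-\Delta_NU\le0$ for $1<|x|<2R+1$. So $U\le C$ on $A_R$, by (R1) and Lemma 3.2. The last integral is then bounded by a constant independent of $R$, because $\|U\wedge k\|^N\le Ck$. Fix $R$ so large that the error term is at most $\tau$. Multiplying by $p^N$ gives (b).

*Condition (c).* By the choice of $K$,
$$\operatorname{div}(xK|x|^{-\beta})\le a(1-\psi)K|x|^{-\beta}.$$
Hence (6.4), an integration by parts and (6.10) give
$$\frac p{N'}\int\Big(1-\frac\psi4\Big)\nu\le-\int\nu\,x\cdot\nabla u=\int G(u)\operatorname{div}(xK|x|^{-\beta})\le\frac1{N'}\int(1-\psi)\phi(u)\,\nu.$$
This proves (c). It also gives $\frac34p\le\phi(T)$, so $p\le p_1$. This contradicts Corollary 6.1. ∎

## 7. Optimality under the Ambrosetti–Rabinowitz condition

Let $V$ and $b$ be as in Theorem 2.5. For now, let $\chi_*\ge b/2$ be any nondecreasing, locally Lipschitz function with limit $b$. With $g$ as in (6.9), put
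$$f=f_0+g,\qquad f_0(s)=T^{-2}s^{N-1}\min(s,T+1)\quad(s\ge0).$$
Then $f_0\le\min(s^N,2s^{N-1}/T)$. Below, "$T$ large" does not depend on $\chi_*$.

For $T$ large, $f$ satisfies (F3) and (2.1) with $N_1=N+1$. Indeed, $(N+1)G\le sg/2$ and $G\le Cg$ by (6.10). The primitive $F_0$ of $f_0$ satisfies $(N+1)F_0=sf_0$ for $s\le T+1$, and $(N+1)F_0\le s^N\le g/2$ for $s\ge T+1$.

Let $u\ne0$ solve (1.2). By Lemma 1.1, $f(u)\in L^m(\mathbb R^N)$ for all finite $m\ge1$. So by (R1) and (R2), $u$ is positive, continuous, $C^1$ away from $0$, and tends to $0$ at infinity.

**Lemma 7.1.** *For $T$ large, $u$ is radial and nonincreasing.*

*Proof.* We use moving planes [GNN]. The strict monotonicity of the equation in $|x|$ takes the place of the strong comparison principle.

Let $\mathcal G(r,s)=r^{-\beta}f(s)-V(r)s^{N-1}$. For $\lambda>0$, let $x^\lambda$ be the reflection of $x$ in $\{x_1=\lambda\}$, and let $D_\lambda(x)=u(x)-u(x^\lambda)$ on $\{x_1>\lambda\}$. Test the equation with $D_\lambda^+$ and with its reflection. By (3.1),
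$$c\int_{x_1>\lambda}|\nabla D_\lambda^+|^N\le\int_{x_1>\lambda}\big[\mathcal G(|x|,u(x))-\mathcal G(|x^\lambda|,u(x^\lambda))\big]D_\lambda^+.\tag{7.1}$$
Choose $R\ge1$ with $u\le1$ outside $B_R$. The function $\mathcal G$ is nonincreasing in $r$, and also in $s\in[0,1]$ when $r\ge1$. So the integrand on the right is nonpositive for $|x|\ge R$. In particular $D_\lambda\le0$ for $\lambda\ge R$.

Suppose $D_{\lambda_0}\le0$ for some $\lambda_0>0$, and let $\lambda$ be near $\lambda_0$. On $\overline B_R$, the function $u$ lies between two positive constants, and $|x|-|x^\lambda|\ge2\lambda(x_1-\lambda)/R$. Since $\beta>0$ or $V'>0$, the bracket in (7.1) is at most
$$CD_\lambda(x)-c(x_1-\lambda)$$
at the points of $B_R$ where $D_\lambda>0$. The quotient $D_\lambda(x)/(x_1-\lambda)$ extends continuously to $\{x_1\ge\lambda>0\}$, and it is nonpositive at $\lambda=\lambda_0$. By compactness it is at most $c/C$ on $\overline B_R$ for $\lambda$ near $\lambda_0$. Then (7.1) gives $D_\lambda\le0$.

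So the set of $\lambda>0$ with $D_\lambda\le0$ is nonempty, open and closed in $(0,\infty)$. The same holds in every direction, and the lemma follows. ∎

**Lemma 7.2.** *For each $r_1\in(0,1)$, we have $u(r_1)<T$ once $T$ is large, uniformly in $u$ and $\chi_*$.*

*Proof.* Test the equation with $\zeta^Nu^{1-N}$, where $\zeta$ is a fixed cut-off equal to $1$ on $B_1$. Young's inequality gives
$$\int_{B_1}f(u)u^{1-N}d\mu\le\|\zeta\|^N.$$
Since $\inf_{s\ge T+1}f(s)s^{1-N}\to\infty$, we get $u(r_1/2)\le T+1$ for $T$ large. By (6.10), we also get $\int_{B_1}F(u)u^{-N}d\mu\le C/T$.

By the radial equation, the function $Z(r)=\frac1{N'}|u'|^N+r^{-\beta}F(u)-\frac1NVu^N$ satisfies
$$dZ=-\Big(\frac{N-1}r|u'|^N+\beta r^{-\beta-1}F(u)\Big)dr-\frac{u^N}N\,dV\le0.$$
Since $Z$ is integrable at infinity, $Z\ge0$. Hence
$$(N-1)|u'/u|^N\ge V_0-Nr^{-\beta}F(u)u^{-N}.$$
For $T$ large, $|u'/u|\ge c$ on at least half of $(r_1/2,r_1)$. Therefore $u(r_1)\le(T+1)e^{-cr_1/4}<T$. ∎

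### 7.1. Proof of Theorem 2.5

All constants below are independent of $u$, $T$ and $\chi_*$. Let $\nu=g(u)|x|^{-\beta}$, write $\int\nu=\omega p^{N-1}$ with $p\ge0$, and put $X=\|u\|_{L^N(\mu)}$. Testing with $u\wedge t$ gives
$$\|u\wedge t\|^N\le\int(u\wedge t)\nu+\int uf_0(u)\,d\mu\le\omega tp^{N-1}+\frac2TX^N.\tag{7.2}$$
So Lemma 3.2 applies to $u/P$, where $P=p+T^{-1/N}X$. It gives $X\le CP$, and hence $P\le Cp$ for $T$ large. Thus $p>0$, and
$$\|u\|_{L^m(dx)}+\|u\|_{L^m(\mu)}\le C_mp\qquad(N\le m<\infty).\tag{7.3}$$
Now $\int uf_0(u)\,d\mu\le Cp^{N+1}$, so (7.2) gives condition (b) with $\tau=0$.

Write $\{u>T\}=B_R$. By Lemma 7.2, $R\to0$ as $T\to\infty$, so (a) holds for $T$ large.

It remains to check (c). Let $M(r)=\int_{B_r}\nu$. For $r\le1$, integrating the equation and using (7.3) gives $\omega|ru'|^{N-1}\ge M(r)-Crp^{N-1}$. Hence
$$|ru'|\ge(M(r)/\omega)^q-Cr^qp.$$
Integrate this against $\nu$ and use (6.10):
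$$\frac{\omega p^N}{N'}(1-CR^q)\le-\int\nu\,x\cdot\nabla u=a\int G(u)\,d\mu\le\frac1{N'}\int\phi(u)\,\nu.$$
So $\langle\phi(u)\rangle_\nu\ge p(1-CR^q)$, and $p\le2\phi(T)\le1$ for $T$ large. By (7.3), $|B_R|\le C_mp^m$ for every $m\ge N$. Therefore $R^q+R^\vartheta\le Cp^{N+2}$, and (c) follows.

We have shown that, for $T$ large, every nontrivial solution gives an admissible quadruple $(\chi_*,u,\nu,p)$ with $\tau=0$ and $p\le2\phi(T)$. The constant $C_0$ does not depend on $\chi_*$ or $T$. For this $C_0$, take $\chi_*$ and $p_1$ from Corollary 6.1, and then take $T$ large with $2\phi(T)\le p_1$. For the resulting $f$, problem (1.2) has no nontrivial solution. ∎
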